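# Transcendence and undecidability in the homology of finite connected quandles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finite connected quandle whose mod $p$ cohomology has a transcendental generating function. We prove that it is undecidable whether the Betti numbers of a finite connected quandle satisfy a linear recurrence. The construction also gives transcendental Poincaré series for the loop space of a $p$-completed classifying space of a finite group, and for a normal toric ring. In the positive direction, we determine the Betti numbers of Mochizuki's quandles $\mathbb F_q[T]/(T-\omega)$ in all degrees whenever $\omega$ lies in the prime field.

## 1. Introduction

For a finite quandle $X$ and a prime $p$, put
$$Q_X(t)=\sum_{n\ge0}\dim H^n_Q(X;\mathbb F_p)\,t^n ,\qquad H^0_Q=\mathbb F_p .$$
Computing these groups is a basic problem of the subject [Oh, §5]. Rational cohomology is known [EG], so the problem lies in positive characteristic.

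### Previous results

- Mochizuki [Mo] treated degree $3$ for the Alexander quandles $\mathbb F_q[T]/(T-\omega)$.
- Niebrzydowski and Przytycki [NP] conjectured a "delayed Fibonacci" recurrence for dihedral quandles of odd prime order. Clauwens [Cl] and Nosaka [No1] proved it, and Nosaka found a recurrence for every connected quandle of prime order.
- Recently Nosaka [No2] described rack spaces of connected quandles in terms of loop spaces. He computed all degrees for regular cyclic Alexander quandles, the tetrahedral quandle and further examples.
- Saki and Faghihi [SF] bounded the exponent of the torsion for all finite connected quandles.

In every computation known to me, $Q_X$ is a rational function. We show that no such law holds in general.

### New results

**Theorem A.** *There is an algorithm which, given a counter machine $\mathsf M$, produces a finite connected involutory quandle $X$ and a prime $p$ with the following properties.*

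1. *If $\mathsf M$, started with empty counters, does not halt, then $Q_X(t)$ is rational.*
2. *If it halts, then $Q_X(t)$ is meromorphic in the unit disc and has the unit circle as a natural boundary.*

*Hence there are finite connected quandles for which $Q_X$ is transcendental. Their Betti numbers satisfy no linear recurrence, even with polynomial coefficients. Moreover, rationality of $Q_X$ is undecidable.*

The proof has two consequences outside quandle theory.

**Theorem B.**

1. *There is a finite solvable group $G$, with an elementary abelian normal Sylow $p$-subgroup, such that $\sum_n\dim H_n(\Omega BG^\wedge_p;\mathbb F_p)\,t^n$ is transcendental.*
2. *There is a finite diagonal subgroup of some $GL_n(\mathbb C)$ whose invariant ring $S$ has transcendental Poincaré series $\sum_i\dim\operatorname{Tor}^S_i(\mathbb C,\mathbb C)\,t^i$. This $S$ is a normal simplicial toric ring.*

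Anick found irrational Poincaré series, and undecidability, for finite complexes and local rings [An1, An2]. Roos and Sturmfels found a non-normal toric ring with irrational series [RS], whereas normal toric rings of dimension two have rational series [PRS]. I know of no earlier example of either kind in Theorem B.

Our tools also give an all-degree answer for an infinite part of Mochizuki's family. It includes his principal example $\omega=-1$.

**Theorem C.** *Let $q=p^r$ be odd, let $\omega\in\mathbb F_p^\times$ have order $m>1$, and let $X=\mathbb F_q[T]/(T-\omega)$. Then*
$$Q_X(t)=\frac{(1+t)D(t)}{(1+t)D(t)-t},\qquad D(t)=\frac1m\sum_{y^m=-1/t}\Big(\frac{1+ty}{1-t^2y}\Big)^{r}\in\mathbb Q(t).$$

The quandles in Theorem A are very large and are not Alexander quandles. I do not know whether $Q_X$ is rational for every finite Alexander quandle.

### Outline

Section 2 reduces quandle homology to Tor over a ring of invariants. Section 3 encodes a counter machine in the cycles of a graph. Section 4 realizes this encoding in the pattern of carries for addition modulo a prime. Sections 5 and 6 turn that pattern into a ring of invariants and compute its Poincaré series.

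## 2. From quandles to invariant rings

Let $k=\mathbb F_p$. Graded vector spaces $W$ are degreewise finite and bounded below, and $W(t)$ denotes the Hilbert series. We take Tor over nonnegatively graded algebras $R$ with $R^0=k$ and $R^1=0$. Write $\mathfrak m$ for the augmentation ideal, and put
$$P^R_W(t)=\sum_{i,j}\dim\operatorname{Tor}^R_i(k,W)^j\,t^{j-i},\qquad P_R=P^R_k .$$
"Commutative" means graded-commutative. A module map is *Tor-trivial* if it induces zero on $\operatorname{Tor}^R(k,-)$.

For a finite group $G$ with $H^1(G;k)=0$, let $P_G$ be the Hilbert series of $\operatorname{Tor}^{C^*(BG;k)}(k,k)$ in total degree. By the Eilenberg–Moore theorem, this is the Poincaré series of $\Omega BG^\wedge_p$.

Suppose that $z\in G$ has order prime to $p$ and that its conjugates generate $G$. Put $H=\langle z\rangle$. Then $X=H\backslash G$ is a connected quandle under $Hx*Hy=Hxy^{-1}zy$.

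The next proposition is a numerical form of the relation with $\Omega BG_p^\wedge$ found in [No2]. We give a direct proof, using a complex that is essentially Benson's [Be1].

**Proposition 2.1.** $\displaystyle Q_X=\frac{1+t}{1+t-tP_G}$.

*Proof.* Put $A=kG$ and $\bar A=A/kH$. For $n\geq 1$, the map
$$(Hg_1,\dots,Hg_n)\mapsto 1\otimes g_1g_2^{-1}\otimes\cdots\otimes g_{n-1}g_n^{-1}\otimes g_n$$
identifies the quandle chain group with $k\otimes\bar A^{\otimes(n-1)}\otimes A$, with tensor products over $kH$. The differential becomes the alternating sum of the maps that replace one tensor sign by multiplication by $1-z$.

Let $e\in kH$ be the idempotent of the trivial character, and put $f=1-e$. Each tensor sign splits into an $e$-part and an $f$-part. The element $1-z$ is zero on the first and invertible on the second.

Let $\mathcal D$ be the normalized bar complex with
$$\mathcal D_0=A,\qquad \mathcal D_j=Af\otimes(f\bar Af)^{\otimes(j-1)}\otimes fA\quad(j\ge1).$$
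It is the cone of $Af\otimes^{\mathbf L}_{fAf}fA\to A$. Cut the quandle complex at the $e$-signs, and absorb the unit $(1-z)f$ into each $f$-sign. Its positive part becomes
$$\bigoplus_{i\ge1}\big((e\mathcal De/ke)^{\otimes_k(i-1)}\otimes_k e\mathcal D\big)[i].$$

Both $f\mathcal D$ and $\mathcal Df$ are acyclic. So $e\mathcal De$, $e\mathcal D$ and $\mathcal D$ have the same homology, with Hilbert series $P$, say. The element $z$, and hence $G$, acts trivially on this homology. Also $H_0(\mathcal D)=A/AfA=k$. Therefore
$$Q_X=1+\frac{tP}{1-t(P-1)}=\frac{1+t}{1+t-tP}.$$

It remains to show $P=P_G$. Let $\mathcal E=\mathbf R\mathrm{Hom}_A(k,k)\simeq C^*(BG;k)$. Since $\mathbf R\mathrm{Hom}_A(k,A^*)\simeq k$, composition gives a natural map
$$k\otimes^{\mathbf L}_{\mathcal E}\mathbf R\mathrm{Hom}_A(W,k)\to W^* .$$
It is a quasi-isomorphism for $W=k$, and hence for each truncation $\tau_{\le n}\mathcal D$. Because $H^1(\mathcal E)=0$, both sides for $W=\tau_{>n}\mathcal D$ have cohomology only in degrees above $n$. So the map is a quasi-isomorphism for $W=\mathcal D$. Finally, $\mathrm{Hom}_A(Af,k)=0$ gives $\mathbf R\mathrm{Hom}_A(\mathcal D,k)=k$. ∎

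We need three general lemmas about a commutative algebra $R$.

**Lemma 2.2.** *Let $S\subset R$ be a subalgebra, and let $W$ be an $R$-module that is free over $S$. Then, naturally in the $S$-module $Y$,*
$$\operatorname{Tor}^R(k,W\otimes_SY)\cong\operatorname{Tor}^R(k,W)\otimes\operatorname{Tor}^S(k,Y).$$

*Proof.* Take a minimal $R$-free resolution of $W$ and a minimal $S$-free resolution of $Y$. Their tensor product over $S$ is a minimal $R$-free resolution of $W\otimes_SY$. ∎

**Lemma 2.3** (Nagata). *If $f\in\mathfrak m\setminus\mathfrak m^2$ is a non-zero-divisor of even degree, then $P_R=(1+t^{|f|-1})P_{R/f}$.*

*Proof.* We have $\operatorname{Tor}^R(k,\mathfrak m)=\operatorname{Tor}^{R/f}(k,\mathfrak m/f\mathfrak m)$ and $\mathfrak m/f\mathfrak m\cong kf\oplus\mathfrak m/(f)$. ∎

The third lemma is in the spirit of Eisenbud's adic approximation [Ei].

**Lemma 2.4.** *Let $J\subset J'\subset\mathfrak m$ be ideals such that $J'^2\subset J$ and $J\to J'$ is Tor-trivial. Let $(\mu_j)_{j\ge2}$ be a strictly unital $A_\infty$-deformation of $R$ over $k[[\hbar]]$ whose correction terms all take values in $J$. Then its generic fibre has Poincaré series $P_R$.*

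*Proof.* Let $F=(R\otimes\mathcal T,\delta_0)$ be the minimal resolution of $k$. The inclusion $JF\to J'F$ represents $(J\to J')\otimes^{\mathbf L}_Rk$. Computed with minimal resolutions of $J$ and $J'$, this is the zero map. So every chain map $F\to JF$ is null-homotopic in $J'F$.

We solve $\sum_j\mu_j(\delta,\dots,\delta)=0$ for $\delta=\delta_0+\sum_{c\ge1}\hbar^c\delta_c$, where the matrices $\delta_c$ for $c\geq1$ have entries in $J'$. Suppose that the sum up to $\delta_{c-1}$ is a solution modulo $\hbar^c$.

The coefficient of $\hbar^c$ in the equation then has entries in $J+J'^2=J$. By the $A_\infty$-relations it commutes with $\delta_0$, so it is a chain map $F\to JF$. A null-homotopy in $J'F$ supplies $\delta_c$.

The twisted complex $((R\otimes\mathcal T)[[\hbar]],\delta)$ is semifree, since $\delta$ lowers degree in $\mathcal T$. It reduces to $F$ modulo $\hbar$, so it resolves $k[[\hbar]]$ by Nakayama's lemma. The entries of $\delta$ lie in $\mathfrak m$, so Tor is $\mathcal T[[\hbar]]$. ∎

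Now let $p$ be odd and $G=V\rtimes K$, where $V$ is a finite $k$-vector space, $p\nmid|K|$, and $(V^*)^K=0$. Then
$$R=H^*(G;k)=(\Lambda V^*\otimes \operatorname{Sym}V^*)^K,$$
with exterior generators of degree $1$ and polynomial generators of degree $2$. The following use of an internal grading comes from [BG].

**Lemma 2.5.** *$C^*(BG;k)$ has a minimal model $(R,\mu_j)$ in which $\mu_j$ raises polynomial degree by $(j-2)/(p-2)$. In particular, $\mu_j=0$ for $2<j<p$.*

*Proof.* In the augmentation ideal of $kV$, choose a $K$-stable complement to the square of that ideal. This gives $kV=k[X_i]/(X_i^p)$, with $K$ acting linearly. So $kG$ is graded.

Exterior generators have internal degree $1$, and polynomial generators have internal degree $p$. Choose a strictly unital minimal model that preserves internal degree. Internal degree minus cohomological degree is $p-2$ times polynomial degree, and $\mu_j$ raises this difference by $j-2$. ∎

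The operations $\hbar^{j-2}\mu_j$ form a deformation of $R$. After rescaling by degree, its generic fibre is the minimal model with scalars extended. Hence:

> (∗) If all $\mu_j$ with $j\ge3$ take values in an ideal $J$ as in Lemma 2.4, then $P_G=P_R$.

**Proof of Theorem C.** Take $G=\mathbb F_q\rtimes\langle\omega\rangle$ and $z=\omega$. Then $H\backslash G$ is the given quandle. The ring $R$ is the $m$-th Veronese subalgebra of $\Lambda V^*\otimes\operatorname{Sym}V^*$ with respect to word length, so it is Koszul [BF]. Hence $\mathfrak m^2\to\mathfrak m$ is Tor-trivial, for degree reasons.

By Lemma 2.5, $\mu_j$ lowers word length by $(j-2)(p-1)/(p-2)\le2(j-2)$. Its values on $\mathfrak m$ therefore have length at least $mj-2(j-2)\ge2m$, so they lie in $\mathfrak m^2$. By (∗) and Koszulness,
$$\frac1{P_G}=\sum_{j\ge0}(-t)^{-j}h_{mj}(t),\qquad\text{where}\quad\sum_ih_i(t)y^i=\Big(\frac{1+ty}{1-t^2y}\Big)^r .$$
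The first sum is $D(t)$. Apply Proposition 2.1. ∎

For $r=1$ this recovers the recurrence of [No1]. For $q=p^2$ and $\omega=-1$ it gives
$$Q_X=\frac{1-2t-2t^2+t^3}{1-3t-2t^3+2t^4-t^5}=1+t+t^2+6t^3+18t^4+55t^5+\cdots .$$
Benson has used Koszul duality for loop space homology in such a rank two case [Be2].

The coefficient $6$ matches the six cocycles of types $F,E_0,E_1$ in [Mo, §2.4.1]. The other cocycles listed there are coboundaries: in that paper's notation, $\Psi(a,p)=\delta(U_1^aT_2^p)$.

## 3. Stack machines

A *stack machine* is built from $r\ge2$ disjoint graphs, each of one of two kinds.

- A *tape* is a $4$-cycle $\mathbb Z/4$. It has two stacks of its own, left and right.
- A *bit* is a single edge. It is assigned either to the left stack of a tape or to a stack of its own.

The *symbols* are the oriented edges $e$, and $\bar e$ is the reverse of $e$. On a tape, the edges $x\to x+1$ belong to the right stack, and their reverses belong to the left stack. Both orientations of a bit belong to its stack.

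A *state* is a choice of one vertex in each graph. The machine also specifies a set of *moves*, which are unordered pairs of states differing along one edge.

A *configuration* is a state together with a word on each stack, in the symbols belonging to that stack. The *configuration graph* $\mathcal G$ has the following edges. Suppose a move leads from $s$ to $s'$ along $e$, and a configuration has state $s$ with $e$ on top of its stack. Join it to the configuration obtained by popping $e$, pushing $\bar e$ onto its stack, and changing the state to $s'$.

Consider the lattice whose basis consists of all vertices, all unoriented edges, and one more element $w$. Identify a state with the sum of its vertices. Identify a symbol with the sum of its underlying edge and its head. A move then satisfies
$$s+e=s'+\bar e .$$

Let $\mathcal A$ consist of the states, the symbols and $w$, and put $L=\mathbb Z\mathcal A$. A *weight* is a homomorphism $d:L\to\mathbb Z$ that is positive on $\mathcal A$. One weight is $\deg$, which equals $1$ on $\mathcal A$. It comes from giving vertices the value $1/r$, edges the value $1-1/r$, and $w$ the value $1$.

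The weight of a configuration is the sum of the weights of its state and its symbols. It is constant on components of $\mathcal G$. Let $\mathcal G_j$ be the finite subgraph of weight $j$, and let $b_1$ denote the first Betti number. Put
$$Z_d(t)=\sum_jb_1(\mathcal G_j)\,t^j .$$

**Proposition 3.1.** *From a counter machine $\mathsf M$ one can construct a stack machine such that the following holds for every weight $d$. If $\mathsf M$ does not halt, then $Z_d=0$. If $\mathsf M$ halts, then $Z_d$ is meromorphic in the unit disc and has the unit circle as a natural boundary.*

*Proof.* The instructions of a counter machine [Mi] are of three kinds: increase a counter and jump; jump if a counter is zero, and otherwise decrease it and jump elsewhere; stop.

*Step 1: controlling periodic orbits.* Build a machine $\mathsf M'$ with the counters of $\mathsf M$, a clock, a counter $c$, and scratch counters. It repeats the following two stages.

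1. Clear all counters except $c$. Run $\mathsf M$ until it halts, increasing the clock at each step.
2. Clear all counters except $c$. Test by repeated halving, emptying $c$ in the process, whether $c$ is a power of $2$. If so, restore $c$. Otherwise stop.

With the usual programs, the clearing routines and stage 2 terminate from every configuration. The clock prevents a periodic orbit from staying inside the simulation of $\mathsf M$. So every periodic orbit runs through both stages from their beginnings.

Thus $\mathsf M'$ has no periodic orbit if $\mathsf M$ does not halt. If $\mathsf M$ halts, the periodic orbits are $O_0,O_1,\dots$, where $O_j$ corresponds to $c=2^j$.

*Step 2: the stack machine.* For each counter of $\mathsf M'$, take a tape and a bit on its left stack. Let $Y$ be the set of pairs $y=(\text{instruction},\pi(y))$, where $\pi(y)$ is a choice of vertex in each of these graphs.

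The instruction of $y$ defines at most two arrows $y\to y'$. An increase is a forward step on the counter's tape, a decrease is a backward step, and a successful zero test flips the counter's bit. In each case $\pi(y')\ne\pi(y)$.

For each $y\in Y$, add a control bit with its own stack. Record the control bits by the set of those that are switched on. Realize the arrow $y\to y'$ by the three moves
$$(\pi(y),\{y\})\to(\pi(y'),\{y\})\to(\pi(y'),\{y,y'\})\to(\pi(y'),\{y'\}).$$
There are no other moves.

These paths are internally disjoint, so they orient $\mathcal G$. Two arrows leaving the same $y$ pop different symbols from the same stack. Hence each configuration has at most one outgoing edge, and $b_1$ counts directed cycles.

*Step 3: counting cycles.* Call a cycle *reduced* if every symbol on every stack is popped at some time. Every cycle arises uniquely from a reduced one by inserting arbitrary words underneath the stacks. So
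$$Z_d=U_1(t)\,Z^{\rm red}(t),$$
where $U_1(t)$ is the rational series that counts tuples of words.

Given a cycle, define the value of a counter to be the height of its left stack minus the minimum of that height over the cycle. A decrease occurs only at a positive value. A bit symbol is only ever replaced by another one, so a successful zero test occurs only at value zero. Thus the cycle lies over a periodic orbit of $\mathsf M'$.

Conversely, each $O_j$ lifts to a cycle. Represent a counter value $v$ by the tape vertex $v\bmod 4$. On the left stack put the appropriate bit symbol, followed by $(1\to0),\dots,(v\to v-1)$. Supply the right stacks and control stacks with the symbols that will be needed. After two periods the configuration has returned.

A reduced cycle is determined by its sequence of states. That sequence is determined by the orbit and by the state at one moment of the orbit. So the number of reduced cycles over $O_j$ is positive and bounded independently of $j$. Each has weight at least $2^j$.

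If $\mathsf M$ halts, $Z^{\rm red}$ therefore has infinitely many nonzero coefficients, and its first $n$ coefficients sum to $O(\log n)$. It has radius of convergence $1$. It has arbitrarily long gaps, so it is not rational. By the Pólya–Carlson theorem, the unit circle is a natural boundary. ∎

## 4. Realizing a machine by carries

Fix a stack machine. Let $\mathcal Q\subset L$ consist of the following sums:

- (i) $e+e'$, for symbols on different stacks;
- (ii) $s+e=s'+\bar e$, for each move;
- (iii) $w+a$, for $a\in\mathcal A\setminus\{w\}$.

Put $\mathcal S=\mathcal A\cup\mathcal Q$ and
$$\Delta=\{\theta\in\operatorname{Hom}(L,\mathbb R):0<\theta(u)<1\text{ for all }u\in\mathcal S\}.$$
This open convex set contains $\deg/3$, so its closure $\bar\Delta$ is defined by the weak inequalities.

**Lemma 4.1.**

- *(a) $L\cap\operatorname{conv}\mathcal A=\mathcal A$ and $L\cap\operatorname{conv}\mathcal Q=\mathcal Q$. The only ways to write elements of $\mathcal Q$ as sums of two elements of $\mathcal A$ are those listed.*
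- *(b) Any two distinct elements of $\mathcal S$ are linearly independent modulo every prime.*
- *(c) For $0\ne u\in L$, the interval $I_u=\{\theta(u):\theta\in\Delta\}$ contains $(0,\frac12]$ or $[-\frac12,0)$.*
- *(d) If $I_u$ contains no integer, then $u\in\pm\mathcal S$.*

*Proof.* (a) The elements of $\mathcal A$, and those of types (ii) and (iii), are $0/1$ vectors. The convex hull of a set of $0/1$ vectors contains no other lattice point.

The $w$-coordinate and the sum of the edge coordinates show that a lattice point $g\in\operatorname{conv}\mathcal Q$ is a convex combination of elements of a single type. So only type (i) needs attention.

If the edge part of $g$ is twice one edge, then $g=e+\bar e$. Otherwise
$$g=\lambda e+(1-\lambda)\bar e+\lambda'e'+(1-\lambda')\bar e'$$
for two different edges. Each edge has an endpoint not on the other. So these four symbols are linearly independent, and $\lambda,\lambda'\in\{0,1\}$. Hence $g\in\mathcal Q$.

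For the last assertion, the $w$-coordinate and edge coordinates determine the kinds of the two summands and their underlying edges. This settles types (ii) and (iii). Linear independence settles type (i).

(b) Modulo $2$, the elements of $\mathcal S$ are nonzero and distinct, by inspection of their edge and vertex parts. Each element other than $w$ has entries in $\{0,1,2\}$, with at least two entries equal to $1$ and at most one equal to $2$. So two elements that are proportional modulo an odd prime share an entry $1$, and are therefore equal.

(c) Since $0\in\bar\Delta$, it suffices to find $\theta\in\bar\Delta$ with $|\theta(u)|>\frac12$. The coordinate functions of $w$ and of the bits lie in $\bar\Delta$. So we may assume that $u$ is supported on the tapes.

As *test functions*, take the tape coordinates and the combinations $v+v'-E$ of coordinates, for each tape edge $E=\{v,v'\}$. They take values in $\{0,1\}$ on $\mathcal A$.

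On a given element of $\mathcal Q$, at most one test function takes the value $2$. Indeed, this requires an element $e+e'$ and one of three mutually exclusive cases: the edges agree, the heads agree, or the heads span a third edge. Thus $\phi/2$ and $(\phi+\phi')/3$ lie in $\bar\Delta$ for distinct test functions $\phi,\phi'$.

We are therefore done if some $|\phi(u)|\ge2$. We are also done if three test functions are nonzero on $u$, since two of them have the same sign. If $u$ has a nonzero vertex coordinate, each of the two edges at that vertex supplies a further nonzero test function. If $u$ is supported on two or more edges, there are at least four. The only remaining case is $u=\pm E$, which is not in $L$ because its degree is not an integer.

(d) After changing sign, $I_u\subset(0,1)$. Every functional that is nonnegative on $\mathcal A$ has a positive multiple in $\bar\Delta$. So $u$ lies in the cone on $\mathcal A$. Taking $\theta=\deg/2$ gives $\deg u\in\{1,2\}$.

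If $\deg u=1$, apply (a). Suppose $\deg u=2$ and $u\notin\mathcal Q$. By (a), there is a functional $\phi$ with $\phi\le0$ on $\mathcal Q$ and $\phi(u)>0$. For small $\epsilon>0$, the functional $\deg/2+\epsilon\phi$ lies in $\bar\Delta$ and exceeds $1$ on $u$. This is a contradiction. ∎

Let $N>3$ be prime and let $\iota:L\to\mathbb Z/N$ be a homomorphism. Let $\mathcal U$ be the set of $\chi\in\mathbb Z/N$ such that $\chi\iota/N$ is the reduction modulo $\mathbb Z$ of an element of $\Delta$. Note that $0\notin\mathcal U$. Call the elements of $\pm\iota\mathcal S$ *small*.

Write $\langle g\rangle\in\{1,\dots,N-1\}$ for the representative of $g\ne0$. A *triple* is a multiset $\tau$ of three nonzero elements of $\mathbb Z/N$ with sum zero. A triple never contains both $g$ and $-g$. Its *sign vector* $\varepsilon\in\{\pm\}^{\mathcal U}$ is defined by
$$\varepsilon_\chi=+\ \text{ if }\ \sum_{g\in\tau}\langle\chi g\rangle=N,\qquad \varepsilon_\chi=-\ \text{ if }\ \sum_{g\in\tau}\langle\chi g\rangle=2N .$$

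**Proposition 4.2.** *One can find $N$ and $\iota$ such that:*

1. *$|\mathcal U|\ge3$, and $\iota$ kills no nonzero sum of at most four elements of $\pm\mathcal S$;*
2. *triples with the same sign vector have the same multiset of non-small elements.*

*Proof.* The conditions are decidable, so it suffices to prove existence.

Fix a basis of $L$. Let $\iota_\nu$ send the $i$-th basis vector to $\nu^i$ modulo a prime $N_\nu>\nu^{1+\operatorname{rk}L}$. Each nonzero vector has nonzero image for large $\nu$. By Weyl's criterion, the characters $\chi\iota_\nu/N_\nu$ become equidistributed. So (1) holds for large $\nu$.

Suppose that (2) fails for infinitely many $\nu$, with triples $\tau_\nu,\tau'_\nu$. Extend $\iota_\nu$ to $L\oplus\mathbb Z^6$ using their six elements. Pass to a subsequence along which each vector is either eventually killed or eventually not killed.

Let $L'$ be the quotient by the vectors that are eventually killed. It contains $L$, and it is torsion-free because the primes $N_\nu$ tend to infinity. The characters $\chi\iota_\nu/N_\nu$ now become equidistributed in the torus $\mathbb T=\operatorname{Hom}(L',\mathbb R/\mathbb Z)$. Let $U\subset\mathbb T$ be the open set of characters whose restriction to $L$ comes from $\Delta$.

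Let $((x))=\{x\}-\frac12$, an odd function on $(\mathbb R/\mathbb Z)\setminus\{0\}$. Equality of the sign vectors gives, in the limit,
$$\sum_gc_g\,((\theta(g)))=0\qquad\text{for all }\theta\in U\text{ with all }\theta(g)\neq0. \tag{4.1}$$
Here $g$ runs over nonzero elements of $L'$ up to sign. The coefficient $c_g$ is the multiplicity of $g$ minus that of $-g$ in $\tau\cup(-\tau')$, and we keep only the terms with $c_g\ne0$. We will show that every such $g$ lies in $\pm\mathcal S$. This contradicts the failure of (2).

*Jumps.* Fix a primitive $u_0\in L'$, and put
$$F(x)=\sum_{a\ge1}c_{au_0}((ax)),\qquad I=\{\theta(u_0):\theta\in U\}.$$
For $x\in I$, we can choose $\theta\in U$ with $\theta(u_0)=x$ and with $\theta(g)\ne0$ for all terms not proportional to $u_0$. So (4.1) shows that $F$ has no jump at $x$. The jump is $-\sum_{ax=0}c_{au_0}$, so there is none at $-x$ either.

If $L\cap\mathbb Zu_0=0$, then $I=\mathbb R/\mathbb Z$. Otherwise let $u=bu_0$ generate $L\cap\mathbb Zu_0$, with $b>0$. Then $I=\{x:bx\in I_u\bmod\mathbb Z\}$. By Lemma 4.1(c) and (d), $I\cup-I$ contains every $x$ with $bx\ne0$, and is the whole circle unless $u\in\pm\mathcal S$.

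If $I\cup -I$ is the whole circle, the largest $a$ occurring in $F$ would give a jump at $1/a$. So no $a$ occurs. Otherwise, the same argument applied to the largest $a$ not dividing $b$ shows that every $a$ occurring divides $b$. Thus, up to sign, every term of (4.1) has the form $g=u/b$ with $u\in\mathcal S$ and $b\ge1$.

*Denominators.* Choose a term $g=u/b$ with $b$ maximal, and suppose $b>1$. The set $U$ is invariant under $\Phi=\operatorname{Hom}(L'/L,\mathbb R/\mathbb Z)$. Restrict (4.1) to a coset of $\Phi$ in $U$. No $\theta(g)$ vanishes there, because elements of $\Delta$ are nonintegral on $\mathcal S$.

By Lemma 4.1(b), the class of $g$ in $L'/L$ has order $b$. As a function on $\Phi$, the term $((\theta(g)))$ factors through $\mathbb Z/b$, where it is a cyclic shift of a nonconstant arithmetic progression. So its Fourier support lies in the subgroup generated by the class of $g$, and contains that class.

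For the sum to vanish, another term $g'=u'/b'$ must satisfy $g\equiv jg'\pmod L$ for some $j$. Maximality gives $b'=b$. Then $u\ne u'$ and $u-ju'\in bL$, contrary to Lemma 4.1(b). Hence $b=1$. ∎

## 5. The carry algebras

Fix $N$ and $\iota$ as in Proposition 4.2, and identify $\pm\mathcal S$ with its image.

For $\varepsilon\in\{\pm\}^{\mathcal U}$, let $A_\varepsilon$ be the subalgebra of $k[x_\chi:\chi\in\mathcal U]/(x_\chi^{3N})$ with basis $1$ and
$$x_g=\prod_\chi x_\chi^{3\langle\varepsilon_\chi\chi g\rangle}\qquad(0\ne g\in\mathbb Z/N).$$
The variables have degree $2$. We have $x_gx_h=x_{g+h}$ if $\{g,h,-g-h\}$ is a triple with sign vector $\varepsilon$, and $x_gx_h=0$ otherwise.

Write $A_+$ for the algebra with all signs $+$. Its degrees define a weight by $d(a)=|x_a|-1$ for $a\in\mathcal A$. This is linear on $L$ by the definition of $\mathcal U$.

**Proposition 5.1.** *If $\varepsilon$ is nonconstant, then $P_{A_\varepsilon}$ is rational. Moreover,*
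$$1/P_{A_+}=r_0+r_1Z_d\qquad\text{with }r_0,r_1\in\mathbb Q(t),\ r_1\ne0 .$$

*Proof.* We use Löfwall's formula [Lö] for an algebra $A=k\oplus A_1\oplus A_2$ with $A_1^2=A_2$ and $A_1^3=0$. Let $A^!=k\langle A_1^*\rangle/(A_2^*)$ be its quadratic dual, where the generator dual to $x$ has degree $|x|-1$. With the internal grading retained, the formula reads
$$\frac1{P_A}=\frac{1+t}{A^!(t)}-t+A_1(t)-\frac{A_2(t)}t. \tag{5.1}$$

By Proposition 4.2(1), a triple of small elements comes from a relation in $L$. Comparing degrees shows that it is $\pm\{a,b,-c\}$, with $a,b\in\mathcal A$ and $a+b=c\in\mathcal Q$. The triple $\{a,b,-c\}$ has all signs $+$, and its negative has all signs $-$. By Proposition 4.2(2), no other triple has a constant sign vector.

*Nonconstant $\varepsilon$.* If no triple has sign vector $\varepsilon$, then $\mathfrak m^2=0$ and the series is rational.

If there are several such triples, they share exactly one non-small element $h$, since two elements determine a triple. They then have the form $\{g,g',h\}$ with $g,g'$ small. If there is just one, write it as $\{g,g',h\}$ with $h$ occurring once.

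Different pairs $\{g,g'\}$ are disjoint. They are also disjoint up to sign. Indeed, pairs $\{g,g'\}$ and $\{-g,g''\}$ would give $g''-g'=2g$ in $L$. Lemma 4.1(b) would force $g''=\pm g'$, and so $g=0$ or $h=0$.

Thus $\mathfrak m^3=0$. The algebra $A_\varepsilon^!$ is the free product of a free algebra with the skew tensor product
$$k[\xi_h]\otimes k\langle\xi_g\rangle\big/\big(\textstyle\sum\xi_g\xi_{g'}\big),$$
where the sum runs over ordered pairs. The single relation is either $\xi_g^2$ or has a leading monomial $\xi_g\xi_{g'}$ with $g\ne g'$. In both cases it is a Gröbner basis, so the Hilbert series is rational. Apply (5.1).

*The algebra $A_+$.* Its nonzero products are $x_ax_b=x_c$ and $x_ax_{-c}=x_{-b}$, for $a+b=c\in\mathcal Q$. So $\mathfrak m^3=0$.

The algebra $A_+^!$ has a free generator for each nonzero non-small element. Its other generators are $\xi_a$ for $a\in\mathcal A$, and $\eta_c$, dual to $x_{-c}$, for $c\in\mathcal Q$. All are odd. With $[\ ,\ ]$ the anticommutator, the relations are
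$$\sum_{\{a,b\}:\ a+b=c}[\xi_a,\xi_b]=0\quad(c\in\mathcal Q),\qquad \sum_{a:\ a+b\in\mathcal Q}[\xi_a,\eta_{a+b}]=0\quad(b\in\mathcal A).$$

We use a standard elimination principle, which also underlies constructions such as [Ja]. Let $U$ be a Hopf algebra generated by odd primitive elements. Adjoin odd generators, subject to relations that are sums of brackets of an old generator with a new one. By the universal property, the result is the smash product $k\langle\mathcal N\rangle\rtimes U$, where $\mathcal N$ is the $U$-module with the corresponding presentation. Its Hilbert series is $U(t)/(1-\mathcal N(t))$.

We build $A_+^!$ in four steps.

**The symbols.** These generate $U_1$, the skew tensor product of one free algebra for each stack. Tuples of words form a basis of $U_1$.

**The states.** Adjoining them gives $U_2=k\langle\mathcal N\rangle\rtimes U_1$, where $\mathcal N$ is the cokernel of
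$$U_1\otimes k\{\text{moves}\}\to U_1\otimes k\{\text{states}\},\qquad u\otimes\{s,s'\}\mapsto u\xi_e\otimes s+u\xi_{\bar e}\otimes s' .$$
The bases of the source and target are the edges and vertices of $\mathcal G$.

To check signs, order the stacks so that the two stacks of each tape are adjacent. An edge between configurations $\gamma,\gamma'$ maps to $\pm(\gamma+\gamma')$ if it flips a bit. It maps to $\pm(\gamma+(-1)^j\gamma')$ if it changes the height of a tape's second stack between $j$ and $j+1$.

A closed walk flips each bit an even number of times, and makes each such change of height an even number of times. So, after changing signs of basis vectors, our map is the boundary map of $\mathcal G$. Hence
$$\mathcal N(t)=U_1(t)\cdot(\text{polynomial})+Z_d(t).$$

**The generator $\xi_w$.** Adjoining it gives the skew tensor product $U_3=U_2\otimes k[\xi_w]$.

**The generators $\eta_c$.** Adjoining them gives $k\langle\mathcal N'\rangle\rtimes U_3$. Here $\mathcal N'$ is the last cokernel of the complex
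$$0\to U_3\to U_3\otimes k\mathcal A\to U_3\otimes k\mathcal Q,$$
whose maps are $u\mapsto\sum_a u\xi_a\otimes a$ and $u\otimes b\mapsto\sum_{a+b\in\mathcal Q} u\xi_a\otimes(a+b)$.

This complex is exact. The first map is injective because $\xi_w$ is a non-zero-divisor. Suppose $\sum u_b\otimes b$ maps to zero. The coefficient of $w+b$ gives $u_b\xi_w+u_w\xi_b=0$ for each $b\ne w$. When $b$ is a state, $\xi_b$ is a non-zero-divisor in $U_2=U_3/(\xi_w)$. So $u_w=u\xi_w$ for some $u$, and then $u_b=u\xi_b$ for all $b$.

Thus $\mathcal N'(t)/U_3(t)$ is a polynomial. Restoring the free generators, we obtain
$$\frac1{A_+^!(t)}=(1-t^{d(w)})\,\frac{1-\mathcal N(t)}{U_1(t)}+\text{polynomial}.$$
Now (5.1) gives the result. ∎

## 6. The group and the quandle

Put $n=|\mathcal U|$. Choose a prime $p\equiv1\pmod{3N}$ with $p>(n+1)(6N+2)$. Let $V=\bigoplus_{\chi\in\mathcal U}k^2$, and put
$$T=\Big\{(a_\chi)\in(k^\times)^n:\ a_\chi^{3N}=1,\ \prod_\chi a_\chi^{3\chi}=1\Big\}.$$
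Let $T$ act on the $\chi$-th plane by $\operatorname{diag}(a_\chi,a_\chi^{-1})$, and let $\sigma$ exchange the coordinates in every plane. Define
$$K=T\rtimes\langle\sigma\rangle,\qquad G=V\rtimes K,\qquad X=\langle\sigma\rangle\backslash G .$$

The involution $\sigma$ inverts $T$, which has odd order, and $[T,V]=V$. So the conjugates of $\sigma$ generate $G$. Thus $X$ is a finite connected involutory quandle to which Proposition 2.1 applies.

### 6.1. Reduction to a finite-dimensional ring

We have
$$R=H^*(G;k)=\big((k[x,y]\otimes\Lambda(u,v))^{\otimes n}\big)^K .$$
In each factor, $x,u$ have character $1\in\mathbb Z/3N$ and $y,v$ have character $-1$. The involution exchanges $x$ with $y$, and $u$ with $v$.

Let $I\subset R$ be generated by the $2n$ elements $x_\chi y_\chi$ and $x_\chi^{3N}+y_\chi^{3N}$. The ring $R$ is free over the polynomial ring on these elements, being a graded summand of a free module. Over that polynomial ring, the inclusion of the square of the augmentation ideal into the augmentation ideal is Tor-trivial. By flat base change, so is $I^2\to I$.

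The ideal $I^2$ contains everything of degree above $(n+1)(6N+2)$. By Lemma 2.5, a nonzero higher product $\mu_j$ has $j\ge p$. Its values have degree at least $j+2$, so they lie in $I^2$. Hence (∗) gives $P_G=P_R$.

The $2n$ generators of $I$ are independent modulo $\mathfrak m^2$. To see this, restrict to the polynomial variables of one plane. There $K$ acts as the dihedral group of order $6N$, with invariant ring $k[xy,x^{3N}+y^{3N}]$. So Lemma 2.3 gives
$$P_G=(1+t^3)^n(1+t^{6N-1})^n\,P_{\bar R}, \tag{6.1}$$
where
$$\bar R=R/I=(\Gamma^{\otimes n})^K,\qquad\Gamma=k[x,y]/(xy,\ x^{3N}+y^{3N})\otimes\Lambda(u,v).$$

### 6.2. The structure of $\bar R$

Let $\Gamma_j$ be the part of $\Gamma$ of character $j$. Then
$$\Gamma_0=\operatorname{span}(1,\ xv,\ yu,\ uv)\oplus J_1,\qquad J_1=\operatorname{span}(x^{3N},\ x^{3N-1}u,\ y^{3N-1}v,\ x^{3N}uv).$$
The first summand is a subalgebra, and $J_1$ is an ideal of square zero.

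For $3\le j\le3N-3$ we have
$$\Gamma_j=\Gamma_j^+\oplus\sigma\Gamma^+_{3N-j},\qquad\Gamma_j^+=x^j\Lambda(\rho,\kappa),\qquad\rho=u/x,\quad\kappa=xv .$$
For such indices, the following rules are immediate from the monomials.

- $\Gamma_i^+\cdot\sigma\Gamma_j^+=0$.
- The product $\Gamma_i^+\Gamma_j^+$ is the evident one if $i+j\le3N-3$. It lies in $J_1$ if $i+j=3N$, and is zero if $i+j\ge3N+3$.
- $\Gamma_0$ acts on $\Gamma_j^+$ through the algebra map $\Gamma_0\to\Lambda(\rho,\kappa)$ given by $xv\mapsto\kappa$, $uv\mapsto\rho\kappa$, $yu\mapsto0$ and $J_1\mapsto0$.

The characters that are trivial on $T$ are the vectors $(3\chi g)_\chi$ with $g\in\mathbb Z/N$. For $g\ne0$, every entry is nonzero. A choice of one of the two summands of $\Gamma_j$ in each factor is a sign vector $\varepsilon$, and $\sigma$ exchanges $\varepsilon$ with $-\varepsilon$. Hence
$$\bar R=B\oplus\bigoplus_\varepsilon M_\varepsilon,\qquad B=(\Gamma_0^{\otimes n})^\sigma,\qquad M_\varepsilon=\mathfrak m_\varepsilon\otimes\Lambda_\varepsilon .$$
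Here $\varepsilon$ runs over the sign vectors whose first entry is $+$, and $\mathfrak m_\varepsilon$ is the augmentation ideal of $A_\varepsilon$. The ring $\Lambda_\varepsilon=\Lambda(\rho,\kappa)^{\otimes n}$ is a $B$-algebra by the third rule, twisted by $\sigma$ in the factors where $\varepsilon_\chi=-$.

Different $M_\varepsilon$ multiply to zero. Within $M_\varepsilon$, the product is that of $\mathfrak m_\varepsilon\otimes\Lambda_\varepsilon$, with one exception: $x_g\Lambda_\varepsilon\cdot x_{-g}\Lambda_\varepsilon$ lands in $J=(J_1^{\otimes n})^\sigma$.

Put $J'=(J_1\otimes\Gamma_0^{\otimes(n-1)})^\sigma$. This ideal of $B$ contains $J$, has square zero, and kills every $M_\varepsilon$.

**Lemma 6.1.** *The inclusion $J\to J'$ is Tor-trivial over $B$. The series $P_B$ and $\lambda_\varepsilon=P^B_{\Lambda_\varepsilon}$ are rational.*

*Proof.* Define a decreasing filtration of $\Gamma_0$ by assigning *orders* to a basis:

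- order $0$ to $1$;
- order $1$ to the anti-invariant elements $xv-yu$, $uv$, $x^{3N}$ and $x^{3N-1}u-y^{3N-1}v$;
- order $2$ to the invariant elements $\alpha=xv+yu$ and $\beta=x^{3N-1}u+y^{3N-1}v$;
- order $4$ to $\alpha\beta=-2x^{3N}uv$.

Every product of two of the six elements of orders $1$ and $2$ is a multiple of $\alpha\beta$. A product of an invariant one with an anti-invariant one is therefore zero. So $\alpha\cdot\beta$ is the only such product that survives in the associated graded ring.

It follows that $C=\operatorname{gr}\Gamma_0^{\otimes n}$ is a free commutative algebra on variables of orders $1$ and $2$, modulo quadratic monomials. Also $\operatorname{gr}B=C^{\rm ev}$, the part of even order.

*Claim.* Let $C'$ be any quotient of $C$ by variables. Over $C^{\rm ev}$, the space $\operatorname{Tor}_i(k,C'^{\rm ev})$ lies in order $2i$, and $\operatorname{Tor}_i(k,C'^{\rm odd})$ lies in order $2i+1$.

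We use a Koszul filtration argument, as in [CTV]. If $\zeta$ is a variable that is nonzero in $C'$, then $\zeta C'$ is a shift of another such quotient $C''$.

Killing the variables of order $1$ in turn filters $C'^{\rm odd}$ by modules $\zeta C''^{\rm ev}$ with $\zeta$ of order $1$. So the even statement for $i$ implies the odd statement for $i$.

Similarly, the kernel of $C^{\rm ev}\to C'^{\rm ev}$ is filtered by modules $\zeta C''^{\rm odd}$ with $\zeta$ of order $1$, and $\zeta C''^{\rm ev}$ with $\zeta$ of order $2$. So the two statements for $i$ imply the even statement for $i+1$. The even statement for $i=0$ is clear, and the claim follows.

The module $\operatorname{gr}J'$ is a direct sum of three modules $(\zeta C)^{\rm ev}$. So its $\operatorname{Tor}_i$ lies in order $2i+2$. On the other hand, an $i$-cycle in the bar complex of $J$ has order at least $2i+n\geq 2i+3$. It is therefore a boundary in the bar complex of $J'$.

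Filter $\Lambda_\varepsilon$ by giving each $\rho$ order $0$ and each $\kappa$ order $2$. Then $\operatorname{gr}\Lambda_\varepsilon$ is a sum of copies of the quotient $\Lambda(\alpha_1,\dots,\alpha_n)$ of $C$, all generated in order $0$.

For this module, and for $k$, the space $\operatorname{Tor}_i$ over $C^{\rm ev}$ lies in order $2i$. Differentials in the filtration spectral sequence lower $i$ and raise order, so they vanish. The Poincaré series can thus be read from the Euler characteristic of the minimal resolution. They are specializations of quotients of Hilbert series, and hence rational. ∎

**Proposition 6.2.**
$$P_{\bar R}=\frac{P_B}{1-\sum_\varepsilon\lambda_\varepsilon\,(1-1/P_{A_\varepsilon})}.$$

*Proof.* Grade $B$ by the number of tensor factors lying in $J_1$, and put each $M_\varepsilon$ in degree $0$. The exceptional products raise this degree by $n$, and all other products preserve it.

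Multiplying the exceptional products by $\hbar^n$ therefore gives an associative family. Its generic fibre is $\bar R$ with scalars extended. Its special fibre $R_0$ has the exceptional products set to zero.

The subalgebra $B$ is also a quotient of $R_0$. Lemma 2.2, with $S=W=B$, gives
$$P^{R_0}_Y=P^{R_0}_B\,P^B_Y\qquad\text{for every }B\text{-module }Y. \tag{6.2}$$
By naturality and Lemma 6.1, $J\to J'$ is Tor-trivial over $R_0$. So Lemma 2.4 gives $P_{\bar R}=P_{R_0}$.

Next apply Lemma 2.2 to the subalgebra $A_\varepsilon\subset R_0$ and the $R_0$-algebra $W=A_\varepsilon\otimes\Lambda_\varepsilon$. Taking $Y=k$ and $Y=\mathfrak m_\varepsilon$ gives
$$P^{R_0}_{\Lambda_\varepsilon}=P^{R_0}_WP_{A_\varepsilon},\qquad P^{R_0}_{M_\varepsilon}=t\,P^{R_0}_W(P_{A_\varepsilon}-1).$$
Since $B=R_0/\bigoplus M_\varepsilon$, these identities and (6.2) give
$$P^{R_0}_B=1+t^{-1}\sum_\varepsilon P^{R_0}_{M_\varepsilon}=1+P^{R_0}_B\sum_\varepsilon\lambda_\varepsilon\,(1-1/P_{A_\varepsilon}).$$
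Solve for $P^{R_0}_B$ and apply (6.2) with $Y=k$. ∎

### 6.3. Proofs of Theorems A and B

Given $\mathsf M$, construct the stack machine of Proposition 3.1. Find $N$ and $\iota$ by Proposition 4.2, and form $p$, $G$ and $X$ as above. Every step is effective.

Combine (6.1), Lemma 6.1, and Propositions 5.1 and 6.2. Since $\lambda_+\ne0$, we get
$$1/P_G=r_2+r_3Z_d\qquad\text{with }r_2,r_3\in\mathbb Q(t),\ r_3\ne0 .$$
By Proposition 2.1, both $P_G$ and $Q_X$ are obtained from $Z_d$ by invertible fractional linear transformations over $\mathbb Q(t)$. Proposition 3.1 now gives statements (1) and (2) of Theorem A, for $P_G$ as well as for $Q_X$.

A function with a natural boundary is not algebraic, and satisfies no linear differential equation with polynomial coefficients. The halting problem for counter machines is undecidable [Mi]. This proves Theorem A and Theorem B(1).

For Theorem B(2), take a machine $\mathsf M$ that halts. Let $S$ be the ring of invariants of
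$$\Big\{(a_\chi):a_\chi^N=1,\ \prod a_\chi^\chi=1\Big\}$$
acting diagonally on $\mathbb C[x_\chi:\chi\in\mathcal U]$. The elements $x_\chi^N$ form a regular sequence of minimal generators. Up to rescaling degrees, the quotient by them is $A_+$, taken over $\mathbb C$.

By the proof of Lemma 2.3, the ordinary Poincaré series of $S$ is $(1+t)^n$ times the ordinary Poincaré series $\Pi(t)$ of $A_+$. In its ordinary form, Löfwall's formula is
$$\frac1{\Pi(t)}=\frac{1+t^{-1}}{A_+^!(t)}-t^{-1}+\dim A_1-t\dim A_2,$$
with all generators of $A_+^!$ in degree one. The computation of $A_+^!$ in Section 5 is valid over any field and applies with the weight $d=\deg$. So $\Pi$ is transcendental by Proposition 3.1. ∎
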